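\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\fS{\mathfrak S}
\newcommand\bpi{\boldsymbol\pi}
\newcommand\bmu{\boldsymbol\mu}
\newcommand\E{\mathbb E\,}
\newcommand\QQ{\mathbb Q}
\newcommand\LL{\mathbb L}
\newcommand\cO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cU{\mathcal U}
\newcommand\perm{\operatorname{perm}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title{Patterns in random permutations avoiding 2413}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a uniformly random 2413-avoiding permutation converges in
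distribution to a random permuton. Equivalently, its pattern densities have a
joint limit law. The limit is described explicitly by labelled binary trees,
which are equinumerous with rooted planar maps. It contains only separable
patterns, but it is not a Brownian separable permuton.
\end{abstract}

\maketitle

\section{Introduction}

Permutations are written as words, and $\fS_n$ stands for those of length $n$.
Any $m$ entries of $\pi\in\fS_n$, read from left to right, are ordered like a
unique $\sigma\in\fS_m$, called their \emph{pattern}. Write $n_\sigma(\pi)$ for
the number of $m$-sets of entries with pattern $\sigma$. Thus
$n_\sigma(\pi)/\binom nm$ is the density of $\sigma$ in $\pi$, and $n_{21}$
counts inversions. The permutations of length $n$ with $n_\tau=0$ are said to
\emph{avoid} $\tau$, and they form the set $\fS_n(\tau)$.

This paper is about $\tau=2413$. Stankova \cite{Stankova} showed that
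$|\fS_n(2413)|=|\fS_n(1342)|$, and B\'ona \cite{Bona} determined this number,
which is asymptotic to $\frac{64}{243\sqrt\pi}8^nn^{-5/2}$. We ask what a
uniformly random element $\bpi_n$ of $\fS_n(2413)$ looks like on a large scale.
In other words, we ask for the limit law of its pattern densities, or for its
limit as a permuton. See \cite{BFW} for a survey of permutons.

Such questions have been answered for a number of classes. Janson treated the
pattern counts when one \cite{J132,J321} or several \cite{Jmult} patterns of
length 3 are forbidden. Hoffman, Rizzolo and Slivken \cite{HRS} found the
scaling limit when a monotone pattern is forbidden. Bassino, Bouvel, F\'eray,
Gerin and Pierrot \cite{sep} proved that separable permutations, which avoid
both 2413 and 3142, have a random limit built from a Brownian excursion. This
was extended to many classes that are closed under substitution
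\cite{univ,BBFS} or have a finite specification \cite{dich}.

The class avoiding 2413 is closed under substitution. Up to symmetry, it is the
smallest infinite class of this kind defined by a single forbidden pattern,
apart from the monotone permutations. However, it lies in the regime called
degenerate in \cite{univ}, where the general theory only transfers the question
to the simple permutations of the class. To our knowledge, neither the existence
nor the form of a limit has been established.

We determine the limit in Theorem~\ref{Tmain}. Consider binary trees with
$m\ge2$ leaves. Give the leaves the label 0, and give each internal vertex other
than the root an integer label $\ell$ with
\begin{equation}\label{label}
 1\le \ell\le 1+\ell'+\ell'',
\end{equation}
where $\ell',\ell''$ are the labels of its children. Choose such a labelled tree
uniformly. Toss a fair coin at each internal vertex to decide whether its two
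subtrees are joined by a direct sum or by a skew sum. We prove that \emph{the
pattern of $m$ random entries of $\bpi_n$ converges in distribution to the
resulting permutation}. These laws determine the limiting permuton. For example,
the density of inversions has a limit with mean $\frac12$ and variance
$\frac1{54}$. The pattern 3142 is allowed, but its density tends to 0.

Our argument has some resemblance to the method of \cite{Jmult}. There a permutation is cut
into blocks which become independent under an exponential weight. Occurrences
of a pattern are sorted according to the blocks that they meet, one kind of
occurrence dominates, and the remaining dependence is handled by renewal theory.
In our case the blocks are nested and their values interleave, so the relative
order of entries in two blocks depends on the earlier history of the
construction. The main step is to find renewal times at which this history is
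forgotten (Section~\ref{Srenew}). They give an exact factorization of the
generating functions, and the fair coins come from this factorization.

\begin{remark}
In \cite{Jmult} the blocks form a sequence, and the dominating term is a
$U$-statistic. Here the sequence is replaced by a tree, and the limit is not
normal. In place of limit theorems for $U$-statistics we count marked entries
according to the tree that they span and apply singularity analysis, as in
\cite{sep,univ}. The functional equations are solved by the quadratic and kernel
methods; see \cite{BMJ}. Chapuy \cite{Chapuy} used a second catalytic variable
in a related way, to follow one marked point in a Tamari interval.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
The direct sum $\sigma\oplus\sigma'$ consists of a copy of $\sigma$ followed by
a higher copy of $\sigma'$. In the skew sum $\sigma\ominus\sigma'$ the second
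copy is lower. A permutation is \emph{separable} if it can be built from $1$ by
these operations.

In generating functions $z$ marks the length, and this argument is usually
omitted. They are formal series in $z$ whose coefficients are polynomials in the
other variables, so a series may be substituted for any of those variables.
Throughout,
\[
 \omega:=(1-8z)^{1/4}.
\]

\subsection{Permutons}
A \emph{permuton} \cite{HKMRS} is a probability measure $\mu$ on $[0,1]^2$ with
uniform marginals. For $\sigma\in\fS_m$, let $d_\sigma(\mu)$ be the probability
that $m$ independent points from $\mu$ form the pattern $\sigma$. A permutation
$\pi\in\fS_n$ defines a permuton $\mu_\pi$ by spreading mass $1/n$ uniformly over
each cell $(i,\pi_i)$ of the $n\times n$ grid. We use the weak topology.

\begin{prop}[{\cite[Section 2]{univ}}]\label{Pperm}
For each $n$, let $\bpi_n$ be a random element of $\fS_n$. Suppose that
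$\E n_\sigma(\bpi_n)/\binom n{|\sigma|}\to\rho(\sigma)$ for every $\sigma$.
Then there is a random permuton $\bmu$, unique in law, with
$\E d_\sigma(\bmu)=\rho(\sigma)$ for every $\sigma$. Moreover,
$\mu_{\bpi_n}\dto\bmu$, and
$n_\sigma(\bpi_n)/\binom n{|\sigma|}\dto d_\sigma(\bmu)$ jointly for all
$\sigma$. \qed
\end{prop}

\subsection{Trees}
A \emph{binary tree} $T$ is either a single leaf $\bullet$, or a root with an
ordered pair of subtrees $T',T''$. Its number of leaves is $|T|$. A \emph{signed}
tree has a sign $\oplus$ or $\ominus$ at every internal vertex. It defines a
separable permutation $\perm(T)$: we let $\perm(\bullet)=1$, and we combine
$\perm(T')$ and $\perm(T'')$ according to the sign of the root.

For $|T|\ge2$, let $w(T)$ be the number of labellings as in \eqref{label}. Signs
play no role in this definition. Now let the root also have a label obeying
\eqref{label}, and let $P_T(v)$ be the generating polynomial for that label.
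Then $P_\bullet=1$, and
\begin{equation}\label{PT}
 w(T)=P_{T'}(1)P_{T''}(1),\qquad
 P_T(v)=\frac{v}{v-1}\bigl(vP_{T'}(v)P_{T''}(v)-w(T)\bigr).
\end{equation}
Put $f_T(\zeta):=\zeta^{-1}P_T(\zeta^{-2})$. Then \eqref{PT} becomes
\begin{equation}\label{fT}
 f_\bullet=\frac1\zeta,\qquad w(T)=f_{T'}(1)f_{T''}(1),\qquad
 f_T=\frac{f_{T'}f_{T''}-w(T)}{\zeta(1-\zeta^2)}.
\end{equation}

\begin{lemma}\label{Lsum}
For $m\ge2$, the sum of $w(T)$ over the unsigned binary trees with $m$ leaves is
\begin{equation}\label{Wm}
 W_m:=\frac{(-12)^m}{54}\binom{3/2}{m}
 =\frac{2\cdot3^{m-2}\,(2m-4)!}{(m-2)!\,m!}.
\end{equation}
\end{lemma}

The numbers $W_m=1,2,9,54,\dots$ also count rooted planar maps with $m-2$ edges
\cite{Tutte}.

\begin{proof}
Let $\Phi(v):=\sum_Tx^{|T|}P_T(v)$ and
$c:=\Phi(1)^2=\sum_{|T|\ge2}w(T)x^{|T|}$. By \eqref{PT},
$\Phi=x+v(v\Phi^2-c)/(v-1)$, that is,
\[
 (2v^2\Phi-v+1)^2=(v-1)^2-4v^2\bigl((v-1)x-vc\bigr).
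\]
There is a unique series $v=1+O(x)$ for which $2v^2\Phi(v)=v-1$. It is a double
root of the right-hand side. Dividing by $v^3$ and putting $Y=1-1/v$, we get
\[
 Y^2(1-Y)-4xY+4c=0,\qquad 2Y-3Y^2=4x.
\]
Hence $dc/dx=Y=\frac13(1-\sqrt{1-12x})$. Therefore
$c=\frac1{54}\bigl(18x-1+(1-12x)^{3/2}\bigr)$, which gives \eqref{Wm}.
\end{proof}

\subsection{Coefficients}

\begin{lemma}\label{Lcoef}
Let $m\ge2$, and let $A(z)=\sum A_nz^n$ have nonnegative coefficients and
converge for $|z|<\frac18$. Suppose that $A$ is a rational function of $\omega$,
and that $A=\kappa\omega^{6-4m}+O(\omega^{7-4m})$ as $\omega\to0$. Then
\[
 A_n=8^nn^{m-5/2}\Bigl(\frac{\kappa}{\Gamma(m-3/2)}+O(n^{-1/4})\Bigr).
\]
\end{lemma}

\begin{proof}
The function $A$ is meromorphic in $\mathbb C\setminus[\frac18,\infty)$, with
finitely many poles. We have $|A(z)|\le A(|z|)=O((1-8|z|)^{3/2-m})$. The order of
a pole is an integer, so a pole on the circle $|z|=\frac18$ has order at most
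$m-2$, and it contributes $O(8^nn^{m-3})$. Subtract the principal parts at these
poles and apply the transfer theorem \cite[Theorem VI.3]{FS}.
\end{proof}

\section{Avoiding $\{2413,3142\}$}\label{Ssep}

The following known result is not needed in our proofs, but it is the natural
one to compare with.

\begin{theorem}[\cite{sep,univ}]\label{Tsep}
A uniformly random separable permutation of length $n$ converges in distribution
to the Brownian separable permuton. The expected density of $\sigma\in\fS_m$ in
this permuton is the probability that $\perm(T)=\sigma$, where $T$ is a uniformly
random signed binary tree with $m$ leaves. \qed
\end{theorem}

The \emph{biased} Brownian separable permutons of \cite{univ} are obtained by
keeping the uniform tree and letting each sign be $\oplus$ with a fixed
probability, independently. Other random permutons with only separable patterns
come from the recursive model of \cite{FRL}.

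\section{The blocks of a 2413-avoiding permutation}\label{Sblocks}

A permutation of length $n\ge0$ has $n+1$ \emph{sites}: the gaps between
consecutive values, and one gap at each end. A site of a 2413-avoiding
permutation is \emph{active} if a new last entry can be given a value there
without creating 2413. Equivalently, no occurrence of 231 has its 2 below the
site and its 3 above it. The top site is always active. Let $k(\pi)$ be the
number of active sites. We number them from the bottom.

The following decomposition at the maximum is a version of the one used by
Stankova \cite{Stankova}. We include a proof.

\begin{prop}\label{Pblocks}
Let $\alpha,\beta_1,\dots,\beta_k$ be possibly empty 2413-avoiding permutations,
where $k=k(\alpha)$. Form $\pi$ by writing $\alpha$, then a new maximum, and then
$\beta_k,\dots,\beta_1$, with the values of $\beta_i$ placed in the $i$th active
site of $\alpha$. This is a bijection onto the nonempty 2413-avoiding
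permutations.

If all $\beta_i$ are empty, the active sites of $\pi$ are those of $\alpha$ and
the new top site. Otherwise, let $j$ be the least index with $\beta_j$ nonempty.
Then the active sites of $\pi$ are, from the bottom, the active sites
$1,\dots,j-1$ of $\alpha$, the active sites of $\beta_j$, and the top site.
\end{prop}

\begin{proof}
Let $\pi=\alpha\,n\,\beta$ avoid 2413. Each entry of $\beta$ lies in an active
site of $\alpha$. Suppose that an entry $b$ of $\beta$ preceded an entry $b'$ in
a higher site. Then $a\,n\,b\,b'$ would be a 2413 for some $a$ in $\alpha$. Thus
$\pi$ has the stated form.

Conversely, let $\pi$ have this form, and suppose that it contains an occurrence
of 2413. Each $\beta_i$ is consecutive in both positions and values, while no two
or three entries of 2413 are. As $\beta_i$ avoids 2413, the occurrence meets it
at most once. Its entries after $n$ therefore decrease, and since 2413 ends with
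an ascent, there is at most one of them. Then $n$ cannot be used either. The
occurrence thus lies in $\alpha$ together with at most one last entry in an
active site, which is impossible.

If all $\beta_i$ are empty, then $n$ lies in no 231, and the claim on sites is
clear. Otherwise, any entry of $\alpha$ higher than $\beta_j$ forms a 231 with
$n$ and an entry of $\beta_j$. This makes every site above those of $\beta_j$
inactive, except the top site. Now take a site of $\beta_j$ or a lower site, and
suppose that it is made inactive by an occurrence $b\,c\,a$ of 231. Both $a$ and
$b$ lie below the site. If $a$ is in $\alpha$, the whole occurrence is in
$\alpha$. The site is then an inactive site of $\alpha$; it cannot be a site of
$\beta_j$, because site $j$ is active. If $a$ is in $\beta_j$, then so are $b$
and $c$, and the site is inactive in $\beta_j$. Conversely, sites that are
inactive in $\alpha$ or $\beta_j$ stay inactive in $\pi$.
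\end{proof}

We call $\alpha,\beta_1,\dots,\beta_k$ the \emph{blocks} of $\pi$, and we keep
the meaning of $j$. Under the weight $z^{|\pi|}$, the $\beta_i$ are independent
and identically distributed given $\alpha$.

Let $G(u):=\sum z^{|\pi|}u^{k(\pi)}$, summed over all 2413-avoiding permutations
including the empty one. Define
\[
 F:=G(1),\qquad H(u):=G(u)-u,\qquad
 Q(u):=\frac{G(u)-G(F)}{u-F},\qquad \psi(u):=\frac{H(u)}{u-F}.
\]
Thus $Q(u)=\sum_\alpha z^{|\alpha|}\sum_{j=1}^{k(\alpha)}u^{j-1}F^{k(\alpha)-j}$,
and Proposition~\ref{Pblocks} gives
\begin{equation}\label{eqH}
 H=zu(G+HQ),\qquad F=1+zG(F).
\end{equation}
With $b:=2zu^2-(1+z)Fu+F$, this implies $zuH^2+bH+zu^2(u-F)=0$, and so
\begin{equation}\label{disc}
 (2zuH+b)^2=F^2\Bigl(1-2(1+z)u+\Bigl((1+z)^2+\frac{4z}F\Bigr)u^2
 -\frac{4z}Fu^3\Bigr).
\end{equation}
At $z=0$ we have $2zuH+b=1-u$. Hence $2zuH+b$ vanishes at a unique series
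$u_1=1+O(z)$, which is a double root of \eqref{disc}. Write $u_1=1/(1-t)$, and
write the right-hand side as $F^2(1-u/u_1)^2(1-qu)$. Comparing coefficients
gives
\begin{equation}\label{param}
 q=4t(1-t),\qquad z=t(1-2t),\qquad \omega^2=1-4t,\qquad
 F=\frac{1-2t}{(1-t)^3}.
\end{equation}
In particular, in agreement with \cite{Bona},
\begin{equation}\label{Fexp}
 F=\frac{32(1+\omega^2)}{(3+\omega^2)^3}
 =\frac{32}{27}-\frac{32}{81}\omega^4+\frac{256}{729}\omega^6+O(\omega^8).
\end{equation}

Let $s=s(u):=\sqrt{1-qu}=1+O(z)$. Its values at $u=1$, $F$ and $u_1$ are,
respectively,
\begin{equation}\label{svalues}
 1-2t,\qquad s_F:=\frac{1-3t}{1-t},\qquad \omega.
\end{equation}
Taking the square root in \eqref{disc} yields
\begin{equation}\label{root}
 2zuH+b=\frac{Fs(s^2-\omega^2)}{4t},\qquad
 G=\frac1{2t(1-t)^2}\Bigl(1+2t-s-\frac{4t}{1+s}\Bigr).
\end{equation}
Since $u-F=(s_F^2-s^2)/q$, it follows that $Q=R(s)$, where
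\begin{equation}\label{R}
 R(s):=\frac{2(s+\nu)}{(1-t)(1+s)(s+s_F)},\qquad
 \nu:=\frac{s_F+\omega^2}{1+s_F}.
\end{equation}

The equations of the next section have the kernel
\[
 K(y,x):=1-zx\bigl(1+\psi(x)+Q(y)\bigr).
\]

\begin{lemma}\label{Lkernel}
We have
\begin{equation}\label{Kdiag}
 K(u,u)=\frac{Fs(s^2-\omega^2)}{4t(F-u)}.
\end{equation}
Moreover, $K(u,\xi)=0$, where $\xi\in\QQ[u][[z]]$ is defined by
\begin{equation}\label{xi}
 s^*:=\frac{\nu s+\omega^2}{s+\nu},\qquad \xi:=\frac{1-(s^*)^2}q .
\end{equation}
\end{lemma}

\begin{proof}
Using $zG(F)=F-1$, we find $(F-u)K(u,u)=2zuH+b$, which gives \eqref{Kdiag}. By
\eqref{root}, changing the sign of $s$ increases $Q=(H+u-G(F))/(u-F)$ by
$K(u,u)/(zu)$. Consequently
\[
 K(y,x)=K(x,x)+zx\bigl(Q(x)-Q(y)\bigr)=zx\bigl(R(-s(x))-R(s(y))\bigr).
\]
We have $s^*=1+O(z)$, and $q$ is $z$ times an invertible series. So $\xi$ lies in
$\QQ[u][[z]]$, and $s(\xi)=s^*$. It remains to check that $R(-s^*)=R(s)$. By the
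definition of $\nu$,
\[
 \frac{(1+s)(s+s_F)}{s+\nu}
 =(s+\nu)+(1+s_F-2\nu)+\frac{\nu^2-\omega^2}{s+\nu}.
\]
Since $(\nu-s^*)(\nu+s)=\nu^2-\omega^2$, replacing $s$ by $-s^*$ exchanges the
first and last terms. No denominator vanishes in these substitutions, because
$s^*$ is a nonconstant function of $s$.
\end{proof}

\section{Marked entries and renewals}\label{Srenew}

A \emph{marked permutation} is a 2413-avoiding permutation in which a nonempty
set of entries is marked. If all marks lie in one block, we say that it is
obtained from this marked block by a \emph{step}. Otherwise we call it
\emph{primitive}. Every marked permutation arises from a unique primitive one by
a unique sequence of zero or more steps. We call this its \emph{history}.

Along the history we divide the active sites into \emph{low} and \emph{high}
ones. In a primitive permutation with two or more marks, all active sites are
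high. In a primitive permutation with one mark, the mark is the maximum. The top
site is then high and the other active sites are low, and we count this start as
a \emph{renewal}. There are four kinds of steps.
\begin{enumerate}
\item[(S1)] The marked block is $\alpha$, and either all $\beta_i$ are empty or
site $j$ of $\alpha$ is high.
\item[(S2)] The marked block is $\beta_j$.
\item[(S3)] The marked block is $\alpha$, and site $j$ of $\alpha$ is low.
\item[(S4)] The marked block is $\beta_i$ for some $i>j$.
\end{enumerate}
In (S1) and (S2), the active sites inherited from the marked block keep their
kind. In (S2), the $j-1$ sites inherited from $\alpha$ are low. All other active
sites in these two cases are high. The steps (S3) and (S4) are \emph{renewals}.
After them the top site is high and all other active sites are low.

By Proposition~\ref{Pblocks} and induction along the history, the low sites lie
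below the high sites and below all marks. Furthermore,
\begin{equation}\label{above}
 \text{from the first renewal on, the high sites lie above all marks.}
\end{equation}
Indeed, in (S3) and (S4) all marks lie above site $j$ of $\alpha$, so the top
site is the only active site above any mark. The property is preserved by (S1)
and (S2).

For each signed tree $T$ we now define a family $\cB_T$ of primitive
permutations. We let $\cU_T$ consist of the marked permutations whose history
starts in $\cB_T$, and $\cC_T\subseteq\cU_T$ of those whose history contains a
renewal. The family $\cB_\bullet$ consists of all primitive permutations with one
mark. If the root of $T$ has sign $\oplus$ (respectively $\ominus$), then $\cB_T$
consists of the $\pi$ such that
\begin{itemize}
\item $\alpha\in\cC_{T'}$ and $\beta_j\in\cU_{T''}$, and there are no other
marks;
\item site $j$ of $\alpha$ is high (respectively low).
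\end{itemize}

\begin{lemma}\label{Ltypes}
The families $\cU_T$ are disjoint. The marks of every member of $\cU_T$ have the
pattern $\perm(T)$.
\end{lemma}

\begin{proof}
Use induction on the number of marks. Disjointness follows from the uniqueness of
the history. Steps do not change the pattern of the marks. In a member of
$\cB_T$, the marks of $\beta_j$ come after those of $\alpha$. They lie below all
of them if site $j$ is low, and by \eqref{above} they lie above all of them if it
is high.
\end{proof}

Many marked permutations belong to no $\cU_T$. We shall not need to count these,
because the families $\cU_T$ will turn out to have total probability $1-o(1)$.

Let $B_T(u)$ and $U_T(u)$ be the generating functions of $\cB_T$ and $\cU_T$,
with $u$ marking active sites. Let $C_T(y,x)$ and $N_T(y,x)$ be those of $\cC_T$
and $\cU_T\setminus\cC_T$, with $y$ marking low sites and $x$ high sites. Thus
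\begin{equation}\label{split}
 U_T(u)=C_T(u,u)+N_T(u,u),\qquad N_\bullet=0,\qquad U_\bullet=z\,\partial_zH.
\end{equation}
Summing over the choice of $j$, we obtain
\begin{equation}\label{branch}
 B_T(u)=\frac{zu\,U_{T''}(u)}{u-F}\times
 \begin{cases}
 C_{T'}(u,u)-C_{T'}(u,F),&\text{root sign }\oplus,\\
 C_{T'}(u,F)-C_{T'}(F,F),&\text{root sign }\ominus.
 \end{cases}
\end{equation}

\begin{lemma}\label{LU}
For every signed tree $T$,
\begin{equation}\label{eqU}
 K(u,u)U_T(u)=B_T(u)+u\psi(u)\Bigl(B_T(1)-\bigl(1-zQ(u)\bigr)U_T(1)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Omit the index $T$, and write $G_u:=\partial_uG$. Consider the last step. The
marked block is $\alpha$ with all $\beta_i$ empty, or $\alpha$ with some $\beta_i$
nonempty, or $\beta_j$, or $\beta_i$ with $i>j$. These four cases give the four
terms in the bracket below:
\[
 U=B+zu\Bigl[U+H\frac{U-U(F)}{u-F}+QU+H\frac{Q-G_u(F)}{u-F}U(1)\Bigr].
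\]
The last fraction is the derivative of $(G(u)-G(v))/(u-v)$ with respect to $v$,
taken at $v=F$. If we do not record the active sites of the result, the same
decomposition gives
\[
 U(1)=B(1)+z\bigl(U(F)+G_u(F)U(1)\bigr).
\]
Eliminating $U(F)+G_u(F)U(1)$ yields \eqref{eqU}.
\end{proof}

The next lemma contains the renewal argument. Its point is that the factor
$\theta$ does not depend on $T$.

\begin{lemma}\label{Lrenew}
For every signed tree $T$,
\begin{equation}\label{theta}
 C_T(u,F)=\theta\,C_T(u,u),\qquad\text{where}\quad
 \frac1\theta=1-\frac{\xi-u}{\xi K(u,u)}.
\end{equation}
If $|T|\ge2$, then also
\begin{equation}\label{eqN}
 K(u,u)N_T(u,u)=B_T(u)-\frac{u\psi(u)}{\xi\psi(\xi)}B_T(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Start with a family having generating function $S(y,x)$, and apply any number of
steps of the kinds (S1) and (S2). The resulting series $N$ is the unique solution
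of
\[
 N=S+zx\Bigl[N+H(x)\frac{N-N(y,F)}{x-F}+Q(y)N\Bigr].
\]
Equivalently,
\begin{equation}\label{free}
 K(y,x)N(y,x)=S(y,x)-zx\psi(x)N(y,F).
\end{equation}
Multiply by $x-F$ and substitute $(y,x)=(u,\xi)$. By Lemma~\ref{Lkernel},
\begin{equation}\label{NF}
 N(u,F)=\frac{S(u,\xi)}{z\xi\psi(\xi)}.
\end{equation}
For $S=B_T(x)$ we have $N=N_T$. Then \eqref{free} at $y=x=u$ gives \eqref{eqN}.

Now cut the history of each member of $\cC_T$ at its last renewal. At that moment
there is exactly one high site, so the initial parts have a generating function
of the form $Z_T(y)\,x$. Equation \eqref{free} is linear over the series that do
not involve $x$. Hence
\[
 C_T(y,x)=Z_T(y)E(y,x),
\]
where $E$ is the solution for $S=x$. By \eqref{NF}, $E(u,F)=1/(z\psi(\xi))$. By
\eqref{free},
\[
 K(u,u)E(u,u)=zu\bigl(\psi(\xi)-\psi(u)\bigr)E(u,F).
\]
Finally, $K(u,\xi)=0$ implies $zu(\psi(\xi)-\psi(u))=K(u,u)-(\xi-u)/\xi$. This
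proves \eqref{theta}.
\end{proof}

\section{Expansions at the singularity}

Let $\LL:=\QQ(\omega,s)$, a subfield of the field of fractions of $\QQ[u][[z]]$.
It contains $z$ and $u$, so $\omega$ and $s$ are algebraically independent. For
$X\in\LL$, let $X^*$ be the result of replacing $s$ by $s^*$.

Substitutions for $u$ can be made within $\LL$. To see this, let
$X\in\LL\cap\QQ[u][[z]]$, and write $X=P(s)/D(s)$ with coprime polynomials $P,D$
over $\QQ(\omega)$. Substituting a series $v$ for $u$ in $D(s)X=P(s)$ shows that
$D(s(v))\ne0$ and $X(v)=P(s(v))/D(s(v))$. By \eqref{svalues} and \eqref{xi},
\begin{equation}\label{subst}
 X(1),\,X(F)\in\QQ(\omega),\qquad X(u_1)=X|_{s=\omega},\qquad X(\xi)=X^*.
\end{equation}

Put $\zeta:=s/\omega$. Let $\cO\subset\LL$ be the ring of rational functions of
$(\omega,\zeta)$ that are regular at the point $(0,1)$. We write
\[
 X\simeq\omega^df(\zeta)
\]
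if $\omega^{-d}X$ belongs to $\cO$ and restricts to $f$ on the line $\omega=0$.
An element of $\cO$ that vanishes on the line $\zeta=1$ is divisible by $\zeta-1$
in $\cO$. The formulas of Section~\ref{Sblocks} give
\begin{equation}\label{values}
\begin{gathered}
 t\simeq\tfrac14,\qquad z\simeq\tfrac18,\qquad q\simeq\tfrac34,\qquad
 \nu\simeq\tfrac14,\qquad u\simeq\tfrac43,\\
 F\simeq\tfrac{32}{27},\qquad H\simeq\tfrac49,\qquad \psi\simeq3,\qquad Q\simeq2.
\end{gathered}
\end{equation}
By \eqref{Kdiag}, $K(u,u)$ equals $\omega^3(\zeta-1)$ times a unit of $\cO$, and
\begin{equation}\label{Kexp}
 K(u,u)\simeq8\omega^3\zeta(1-\zeta^2).
\end{equation}
By \eqref{xi}, $\zeta^*-\zeta=\omega(1-\zeta^2)/(\nu+\omega\zeta)$. Therefore
\begin{equation}\label{star}
 X^*-X\in\omega(\zeta-1)\cO\qquad\text{for every }X\in\cO.
\end{equation}
Next,
\[
 \xi-u=\frac{(s+s^*)(s^2-\omega^2)}{q(s+\nu)}
 \simeq\frac{32}3\omega^3\zeta(\zeta^2-1),
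\]
and this too is $\omega^3(\zeta-1)$ times a unit. Since $\xi\simeq\frac43$,
\eqref{theta} and \eqref{Kexp} yield
\begin{equation}\label{half}
 \theta\simeq\tfrac12.
\end{equation}
This is the source of the fair coins.

We need one crude estimate. Let $A(u)$ be the generating function of any family
of permutations with $m$ marks. Then $A(1)$ is bounded coefficientwise by
$z^mF^{(m)}(z)/m!$. So is $zA(F)$, as we see by using the members of the family
as the block $\alpha$. By \eqref{Fexp}, as $z\uparrow\frac18$,
\begin{equation}\label{crude}
 A(1),\,A(F)=O(\omega^{4-4m}).
\end{equation}
For an element of $\QQ(\omega)$, such a bound means membership of
$\omega^{4-4m}\cO$.

\begin{prop}\label{Pexp}
Let $T$ be a signed tree with $m$ leaves, and put $c_m:=\frac{128}9\,24^{-m}$.
Then $U_T(u)$ and $C_T(u,u)$ belong to $\LL$, and
\begin{equation}\label{Uexp}
 U_T(u)\simeq c_m\omega^{3-4m}f_T(\zeta),\qquad
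 C_T(u,u)\simeq c_m\omega^{3-4m}f_T(\zeta).
\end{equation}
If $m\ge2$, then $U_T(1)\in\QQ(\omega)$, and
\begin{equation}\label{U1}
 U_T(1)\simeq\tfrac83c_mw(T)\,\omega^{6-4m}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $m$. For $m=1$ we have
$C_\bullet(u,u)=U_\bullet=z\,\partial_zH$, and by \eqref{root},
\[
 H=\frac{F}{8tzu}\,s(s^2-\omega^2)-\frac b{2zu}.
\]
With $u$ held fixed, $\partial_zt=\omega^{-2}$ and
$\partial_z(\omega^2)=-4\omega^{-2}$, while
$\partial_zs=-(1+\omega^2)u/(s\omega^2)$. Hence
\[
 \partial_z\bigl(s(s^2-\omega^2)\bigr)
 \simeq\omega^{-1}\Bigl(-\frac{4(3\zeta^2-1)}{3\zeta}+4\zeta\Bigr)
 =\frac4{3\omega\zeta}.
\]
By \eqref{Fexp}, $\partial_zF\in\cO$, so the other terms of $\partial_zH$ lie in
$\cO$. Since $F/(8tu)\simeq\frac49$, we get
$U_\bullet\simeq\frac{16}{27}\omega^{-1}\zeta^{-1}$. This is \eqref{Uexp}.

Let $m\ge2$, and let $T'$ and $T''$ have $m'$ and $m''$ leaves. By \eqref{subst}
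and \eqref{crude}, $C_{T'}(F,F)\in\omega^{4-4m'}\cO$. By \eqref{theta},
\eqref{half} and the induction hypothesis, both alternatives in \eqref{branch}
are therefore $\simeq\frac12c_{m'}\omega^{3-4m'}f_{T'}$. We also have
$zu/(u-F)\simeq\frac98$ and $c_{m'}c_{m''}=\frac{128}9c_m$. Thus, for either sign
of the root, $B_T\in\LL$ and
\begin{equation}\label{Bexp}
 B_T(u)\simeq8c_m\omega^{6-4m}f_{T'}(\zeta)f_{T''}(\zeta).
\end{equation}
For $0<z<\frac18$, summing over all choices of $j$ gives
\[
 B_T(1)\le \frac{zU_{T''}(1)U_{T'}(F)}{F-1}.
\]
Hence $B_T(1)\in\omega^{8-4m}\cO$, by \eqref{subst} and \eqref{crude}.

Put $u=u_1$, that is, $\zeta=1$, in \eqref{eqU}. The left-hand side vanishes, by
\eqref{Kdiag}. The factors $u\psi\simeq4$ and $1-zQ\simeq\frac34$ are units, so
we can solve for $U_T(1)$. It lies in $\QQ(\omega)$, and by \eqref{Bexp} and
\eqref{fT} it satisfies \eqref{U1}.

The right-hand side of \eqref{eqU} is now known to lie in $\omega^{6-4m}\cO$. It
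vanishes on $\zeta=1$, and it is
\[
 \simeq8c_m\omega^{6-4m}\bigl(f_{T'}f_{T''}-w(T)\bigr).
\]
Dividing by $K(u,u)$ and using \eqref{Kexp} and \eqref{fT}, we obtain the first
part of \eqref{Uexp}.

Finally, let $X:=u\psi$, which is a unit of $\cO$. The right-hand side of
\eqref{eqN} equals
\[
 (B_T-B_T^*)+\frac{X^*-X}{X^*}\,B_T^*.
\]
By \eqref{star} and \eqref{Bexp}, this belongs to $\omega^{7-4m}(\zeta-1)\cO$.
Hence $N_T(u,u)\in\omega^{4-4m}\cO$, and \eqref{split} gives the second part of
\eqref{Uexp}.
\end{proof}

\section{Avoiding $2413$}

For $\sigma\in\fS_m$ with $m\ge2$, define
\begin{equation}\label{rho}
 \rho(\sigma):=\frac1{2^{m-1}W_m}\sum_{T:\ \perm(T)=\sigma}w(T),
\end{equation}
where the sum is over signed trees, and let $\rho(1):=1$. By Lemma~\ref{Lsum},
$\rho$ is a probability distribution on each $\fS_m$. It is the law described in
the introduction.

\begin{theorem}\label{Tmain}
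Let $\bpi_n$ be uniformly distributed on $\fS_n(2413)$, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] For every fixed $\sigma\in\fS_m$,
\[
 \E n_\sigma(\bpi_n)=\binom nm\bigl(\rho(\sigma)+O(n^{-1/4})\bigr).
\]
\item[(ii)] We have $\mu_{\bpi_n}\dto\bmu$, where $\bmu$ is the random permuton
whose law is determined by $\E d_\sigma(\bmu)=\rho(\sigma)$ for all $\sigma$.
\item[(iii)] Jointly for all $\sigma$, and with all mixed moments,
\[
 n_\sigma(\bpi_n)\Big/\binom n{|\sigma|}\dto\Lambda_\sigma:=d_\sigma(\bmu).
\]
The variable $\Lambda_\sigma$ vanishes almost surely if and only if $\sigma$ is
not separable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m\ge2$, and mark a uniformly random set of $m$ entries of $\bpi_n$. The
possible outcomes are equally likely, and they are counted by $z^mF^{(m)}(z)/m!$.
This is a rational function of $\omega$. By \eqref{Fexp} and \eqref{Wm},
\[
 \frac{z^mF^{(m)}(z)}{m!}\simeq\frac{256}{729}(-1)^m\binom{3/2}m\omega^{6-4m}
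 =\frac{512}{27}\,12^{-m}W_m\,\omega^{6-4m}.
\]
For a signed tree $T$ with $m$ leaves, \eqref{U1} reads
\[
 U_T(1)\simeq\frac{1024}{27}\,24^{-m}w(T)\,\omega^{6-4m}.
\]
Apply Lemma~\ref{Lcoef} to both series. The marked permutation belongs to $\cU_T$
with probability
\[
 \frac{w(T)}{2^{m-1}W_m}+O(n^{-1/4}).
\]
By Lemma~\ref{Lsum}, the main terms add up to 1. The families $\cU_T$ are
disjoint, so the probability of belonging to none of them is $O(n^{-1/4})$.
Part (i) now follows from Lemma~\ref{Ltypes}.

Proposition~\ref{Pperm} gives (ii) and the convergence in (iii). The moments
converge because the densities are bounded. Since $w(T)\ge1$ for every $T$, we
have $\rho(\sigma)>0$ exactly when $\sigma$ is separable.
\end{proof}

Every mixed moment of the $\Lambda_\sigma$ can be computed from \eqref{rho}.
Indeed, $\E(\Lambda_{\sigma_1}\cdots\Lambda_{\sigma_r})$ is the probability that
disjoint groups of $|\sigma_1|,\dots,|\sigma_r|$ points sampled from $\bmu$ have
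the patterns $\sigma_1,\dots,\sigma_r$.

\begin{corollary}
The inversion density $n_{21}(\bpi_n)/\binom n2$ converges in distribution to a
random variable with mean $\frac12$ and variance $\frac1{54}$. In particular,
$\bmu$ is not deterministic.
\end{corollary}

\begin{proof}
The mean is $\rho(21)=\frac12$. There are five binary trees with four leaves. The
balanced one has $w=1$, and the other four have $w=2$. Choose a tree with
probability $w(T)/9$, give it random signs, and split its leaves at random into
two pairs. Then $\E\Lambda_{21}^2$ is the probability that both pairs are
inversions.

A pair is an inversion exactly when its last common ancestor has sign $\ominus$.
The two pairs have the same last common ancestor exactly when the tree is
balanced and both pairs meet both subtrees. This has probability
$\frac19\cdot\frac23=\frac2{27}$. Hence
$\E\Lambda_{21}^2=\frac14+\frac14\cdot\frac2{27}=\frac14+\frac1{54}$.
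\end{proof}

\begin{example}
For length 3 we have $\rho(123)=\rho(321)=\frac18\cdot2=\frac14$, and the other
four patterns have $\rho=\frac18$. These values agree with those of
Theorem~\ref{Tsep}. The difference appears at length 4, where the symmetry
classes have the following limiting expected densities.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|ccccccc}
\sigma&1234&1243&1324&1342&1432&2143&3142\\\hline
\text{avoiding }2413
 &\frac18&\frac1{24}&\frac1{18}&\frac1{36}&\frac1{18}&\frac1{72}&0\\
\text{separable}
 &\frac18&\frac1{20}&\frac1{20}&\frac1{40}&\frac1{20}&\frac1{40}&0
\end{array}
\]
Since $\rho(12)=\frac12$, the only biased Brownian separable permuton that could
equal $\bmu$ in law is the unbiased one. The table excludes this.
\end{example}

\begin{remark}
The weight $w(T)$ is unchanged when signs are flipped or subtrees are exchanged.
So the law of $\bmu$ is invariant under all eight symmetries of the square,
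although the class avoiding 2413 is invariant only under the rotations. In
particular, Theorem~\ref{Tmain} holds with the same limit for permutations
avoiding 3142.
\end{remark}

\begin{remark}
We have not determined the order of magnitude of $n_\sigma(\bpi_n)$ when $\sigma$
avoids 2413 but is not separable. Theorem~\ref{Tmain} gives only
$\E n_\sigma(\bpi_n)=O(n^{|\sigma|-1/4})$. It would also be interesting to
construct $\bmu$ directly in the continuum. The exponents above suggest that the
underlying tree is a version of the growth-fragmentation tree arising from random
planar maps \cite{BCK}. We do not prove this identification.
\end{remark}

\end{document}
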